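\documentclass[preprint,aps,amssymb,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\he}{\mathrel{\hat=}}
\newcommand{\chib}{\underline{\chi}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Rotating and distorted horizons and $SU(2)$ Chern-Simons theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the Schwarzschild horizon, the Barbero-Immirzi connection obeys the equations
of an $SU(2)$ Chern-Simons theory sourced by the solder form, with a coupling set
by the choice of local boost. For rotating horizons, a constant $SU(2)$ coupling
has so far required replacing this connection by an auxiliary one. We show that
the bulk connection itself obeys the same equations, exactly and with smooth
horizon fields, once null rotations of the tetrad are used along with boosts. No
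symmetry is needed. Every sufficiently small negative coupling is attained on
every non-expanding horizon that satisfies a convexity condition, which we verify
for all sub-extremal Kerr-Newman black holes. Further, every finite coupling
attained on the Schwarzschild horizon with a positive boost parameter is attained
on all nearby horizons. Among axisymmetric frames, the null rotation is
unavoidable when the angular momentum is nonzero, and the restriction on the
coupling is unavoidable for rapidly rotating Kerr black holes.
\end{abstract}

\maketitle

\section{Introduction}

A black hole horizon in equilibrium is a null three-manifold
$\Delta\cong R\times S^2$. Since its metric is degenerate, the field theories
that live on it most naturally are topological. In Loop Quantum Gravity (LQG), an
$SU(2)$ Chern-Simons theory on $\Delta$ is tied to the bulk geometry through the
relation
\begin{equation}
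\frac{k}{2\pi}\,F^{(i)}\;\he\;-\,\Sigma^{(i)} \label{CS}
\end{equation}
between the field strength of the Barbero-Immirzi connection and the solder form.
The symbol $\he$ denotes equality of forms on $\Delta$. It is essential that $k$
be a constant, for it is the coupling of the Chern-Simons action.

Boundary theories of this kind go back to Smolin \cite{smo} and Krasnov
\cite{kras}. They were brought into the Isolated Horizon framework by Ashtekar,
Baez, Corichi and Krasnov \cite{abck}, and led to the logarithmic correction
$-\frac32\ln a_H$ to the entropy of a horizon of area $a_H$ \cite{kmprl}. Engle,
Noui and Perez gave a manifestly $SU(2)$ invariant treatment of spherical horizons
\cite{enp}. Kaul and Majumdar \cite{km} then showed that the coupling depends on
the local Lorentz frame. For a family of boosted Schwarzschild tetrads labelled by
a constant $\beta\ge0$, they obtained (\ref{CS}) with
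\begin{equation}
k=\frac{a_H}{4\gamma\,[\,1-\beta(1+\gamma^2)\,]}\,, \label{kKM}
\end{equation}
where $\gamma$ is the Barbero-Immirzi parameter. The value $\beta=\frac12$
corresponds to \cite{enp}, and large $\beta$ gives small negative $k$.

Away from spherical symmetry, the known treatments change either the connection or
the equation. Ashtekar, Engle and Van Den Broeck \cite{aev}, and Beetle and Engle
\cite{be}, use a $U(1)$ connection whose curvature is a constant multiple of the
area form. Perez and Pranzetti \cite{pp} describe static distorted horizons by a
pair of $SU(2)$ connections. R\"oken \cite{rok} computed the Barbero-Immirzi
curvature of the Kerr horizon in a time gauge frame and found that it is not
proportional to the solder form. He, and Frodden, Perez, Pranzetti and R\"oken
\cite{fppr}, therefore introduced auxiliary connections; that of \cite{fppr} has
conical singularities at the poles. A recent proposal lets $k$ vary with latitude
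\cite{nanda}. To our knowledge, (\ref{CS}) has not been obtained for the bulk
connection of any rotating black hole.

In the present paper we obtain it, for a class of horizons which need have no
symmetry and which contains the whole sub-extremal Kerr-Newman family. The
starting point is that the real Barbero-Immirzi connection is not covariant under
boosts \cite{sam,cl}, so that (\ref{CS}) is a condition on the frame. Modulo
$SU(2)$, a frame involves three functions. The boost along the normal, used in
\cite{km}, is one of them, and the other two form a null rotation. We keep all
three, together with the shape of the surfaces along which the horizon is
approached. Equation (\ref{CS}) then becomes a system of Monge-Amp\`ere type on
$S^2$, which we solve.

The tetrads are constructed in Section II. In Section III we compute their field
strength on the horizon, introduce the convexity condition and verify it for
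Kerr-Newman. Section IV contains the main results, their version for tetrads
regular across the horizon, the $U(1)$ form of the equations, and two
obstructions. Section V discusses what remains open. The existence proofs are in
the Appendix.

\section{Tetrads near a non-expanding horizon}

We use signature $(-+++)$, take $\gamma>0$, and follow the normalizations of
\cite{km}:
\begin{gather}
A^{(i)}=\gamma\,\omega^{0i}-\tfrac12\epsilon^{ijk}\omega^{jk},\qquad
F^{(i)}=dA^{(i)}+\tfrac12\epsilon^{ijk}A^{(j)}\wedge A^{(k)},\nonumber\\
\Sigma^{(i)}=\frac1{4\gamma}\,\epsilon^{ijk}e^j\wedge e^k .
\end{gather}
Indices $A,B$ take the values $2,3$, and a pair $X^A$ is identified with the
complex quantity $X^2+iX^3$. Put $e^\pm=e^0\pm e^1$ and $m=e^2+ie^3$, so that the
vectors dual to $e^+$ and $e^-$ are $\ell=\frac12(e_0+e_1)$ and
$n=\frac12(e_0-e_1)$. The spin connection is encoded in
\begin{equation}
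b=\omega^{01},\quad V=-\omega^{23},\quad
\chi^A=\tfrac12(\omega^{0A}-\omega^{1A}),\quad
\chib^A=\tfrac12(\omega^{0A}+\omega^{1A}).
\end{equation}
Thus $\nabla\ell=b\,\ell+\chi^Ae_A$ and $\nabla n=-b\,n+\chib^Ae_A$, and
\begin{equation}
A^{(1)}=V+\gamma b,\qquad
A^{(2)}+iA^{(3)}=(\gamma+i)\chi+(\gamma-i)\chib . \label{A}
\end{equation}
Cartan's equations give
\begin{align}
de^+&=-b\wedge e^+-2\re(\bar{\chib}\wedge m), &
de^-&=b\wedge e^--2\re(\bar\chi\wedge m),\nonumber\\
dm&=-iV\wedge m-\chi\wedge e^+-\chib\wedge e^-, &
d\chi&=(b-iV)\wedge\chi+\mathcal R, \label{cartan}
\end{align}
where $\mathcal R^A(X,Y)=\langle R(X,Y)\ell,e_A\rangle$.

We need two kinds of Lorentz transformations. A boost with parameter $\Lambda>0$
acts as
\begin{equation}
e^\pm\to\Lambda^{\mp1}e^\pm,\quad \chi\to\Lambda\chi,\quad
\chib\to\Lambda^{-1}\chib,\quad b\to b+d\ln\Lambda . \label{boost}
\end{equation}
A null rotation about $n$ with complex parameter $z$ fixes $e^+$ and $\chib$, and
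acts as
\begin{gather}
m\to m-ze^+,\qquad e^-\to e^--2\re(\bar zm)+|z|^2e^+,\nonumber\\
b-iV\to b-iV+2z\bar{\chib},\qquad
\chi\to\chi+dz-(b-iV)z-z^2\bar{\chib}. \label{null}
\end{gather}

Let $\Delta\cong R\times S^2$ be a non-expanding horizon. Choose a smooth tetrad
near $\Delta$ such that, on $\Delta$, $\ell=\partial_v$ is an affinely
parametrized generator, $e_1$ points outwards, and $e_2,e_3$ are parallel along
$\ell$. We use the following standard facts \cite{abl}. The pull-backs of $e^-$
and $\chi$ to $\Delta$ vanish. Those of $m$, $V$ and $b$ are pull-backs of forms on
the sphere of generators. They give, respectively, its metric $q=|m|^2$, its
Levi-Civita connection, and the rotation one-form $\omega$. With
$\epsilon=e^2\wedge e^3$, we write
\begin{equation}
dV=-K\epsilon,\qquad d\omega=\Omega\,\epsilon ,
\end{equation}
so that $K$ is the Gauss curvature. Throughout, we assume that the tangential
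components $R_{AB}$ of the spacetime Ricci tensor are independent of $v$. This is
automatic in vacuum and in Einstein-Maxwell theory, with or without a cosmological
constant.

Let $\cT$ be the pull-back of $-2\,\iota_n\mathcal R$ to $\Delta$. The symmetries
of the Riemann tensor give $\cT^A(\ell)=d\omega(e_A,\ell)=0$, so that
$\cT^A=\cT_{AB}e^B$ with $\cT_{AB}=-2R_{A\ell nB}$. Contracting the Riemann tensor
and using the Gauss equation $R_{2323}=K$ gives $R_{AB}=Kq_{AB}-2\cT_{(AB)}$. The
first Bianchi identity gives $\cT_{23}-\cT_{32}=\Omega$. Hence
\begin{equation}
\cT_{AB}=\tfrac12\left(Kq_{AB}-R_{AB}+\Omega\,\epsilon_{AB}\right), \label{T}
\end{equation}
which is also a tensor on $S^2$.

Now choose on $S^2$ two positive functions $\psi,\lambda$ and a vector field $Z$.
Take a coordinate $w$, zero on $\Delta$ and positive outside, and scale it so that
$e^-=-2\psi\,dw$ at points of $\Delta$. There $X=\partial_w$ equals $-2\psi\,n$
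plus a tangent vector. A null rotation whose parameter vanishes on $\Delta$ leaves
the tetrad on $\Delta$ unchanged, but shifts $\chi(X)$ by $\partial_wz$. We use
this to set $\chi(X)=Z$ on $\Delta$. Applying
$\mathcal L_X=d\,\iota_X+\iota_Xd$ to (\ref{cartan}), we find on the leaves
$w=\text{constant}$
\begin{equation}
e^-=-2w\,\eta+O(w^2),\qquad \chi=w\,E+O(w^2), \label{first}
\end{equation}
where
\begin{equation}
\eta=D\psi+\re(\bar Zm),\qquad E=\psi\,\cT+DZ . \label{etaE}
\end{equation}
Here $D=d-\omega$ on $\psi$, and $D=d-\omega+iV$ on $Z$ and $E$.

Finally we boost with $\Lambda=\lambda/w$. The tetrad so obtained is smooth in the
exterior. Since $dw$ vanishes on the leaves, the pull-backs of the tetrad and the
connection to them extend smoothly to $w=0$. As in \cite{km}, these limits are the
horizon fields:
\begin{gather}
e^1\he-e^0\he\lambda\eta,\qquad \chi\he\lambda E,\qquad \chib\he0,\qquad
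b\he\omega'\equiv\omega+d\ln\lambda , \label{limit}
\end{gather}
with $m$ and $V$ unchanged. For a Schwarzschild horizon of radius $r_0$ we have
$\omega=0$ and $\cT=m/2r_0^2$. Constant $\psi,\lambda$ and $Z=0$ then reproduce the
tetrads of \cite{km}, with $\beta=(\lambda\psi/2r_0)^2$.

\section{Black hole horizon and convexity}

All the forms in (\ref{limit}) are pulled back from $S^2$. Therefore the $v\theta$
and $v\phi$ components of $F^{(i)}$ and $\Sigma^{(i)}$ vanish, and the source is
covariantly conserved. Only the $\theta\phi$ component of (\ref{CS}) remains to be
satisfied.

Define $\eth\psi$, $\zeta$, $\tau$ and $\det E$ by
\begin{equation}
D\psi=\re(\overline{\eth\psi}\,m),\quad \zeta=Z+\eth\psi,\quad
DE=-i\tau\epsilon,\quad E^2\wedge E^3=(\det E)\,\epsilon .
\end{equation}
Then $\eta=\re(\bar\zeta m)$. We call $\zeta$ the tilt, since it vanishes exactly
when $e^0$ and $e^1$ vanish on the horizon spheres. From
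$DDZ=-i(K-i\Omega)Z\epsilon$ we get
\begin{equation}
\tau=(K-i\Omega)Z+\tau_1[\psi],\qquad
D(\psi\cT)\equiv-i\,\tau_1[\psi]\,\epsilon . \label{tau}
\end{equation}
Notice that $\tau$ contains no derivative of $Z$ and only first derivatives of
$\psi$.

Substituting (\ref{limit}) in (\ref{A}), and using
$(\gamma+i)(1+i\gamma)=i(1+\gamma^2)$, we obtain
\begin{align}
F^{(1)}&\he\left[-K+\gamma\Omega+(1+\gamma^2)\lambda^2\det E\right]\epsilon ,
\nonumber\\
F^{(2)}+iF^{(3)}&\he i\lambda\left[(1-i\gamma)DE+(1+\gamma^2)\,\omega'\wedge E\right],
\label{F}
\end{align}
while the solder forms are
\begin{equation}
2\gamma\Sigma^{(1)}\he\epsilon,\qquad
2\gamma\left(\Sigma^{(2)}+i\Sigma^{(3)}\right)\he i\lambda\,\eta\wedge m
=-\lambda\zeta\,\epsilon . \label{Sigma}
\end{equation}

When the tilt vanishes, $Z=-\eth\psi$ and $E$ reduces to the symmetric tensor
\begin{equation}
H_{AB}[\psi]=-D_{(A}D_{B)}\psi+\tfrac12\left(Kq_{AB}-R_{AB}\right)\psi .
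\label{H}
\end{equation}
By (\ref{first}), $wH[\psi]$ is, to first order in $w$, the outgoing null second
fundamental form of a sphere just outside the horizon. We call $\Delta$ {\it
convex} if $H[\psi]$ is positive definite for some $\psi>0$. The trace of $H$ is
the stability operator of Andersson, Mars and Simon \cite{ams}, so convexity is a
tensorial strengthening of strict stability. It is an open condition. It holds,
with $\psi=1$, for every vacuum horizon with $\omega=0$ and $K>0$.

We now show that {\it every sub-extremal Kerr-Newman horizon is convex}. In
Boyer-Lindquist coordinates,
\begin{gather}
ds^2=-N^2dT^2+\varpi^2(d\phi-WdT)^2+\rho^2\left(dr^2/\Delta_r+d\theta^2\right),
\nonumber\\
\rho^2=r^2+a^2\cos^2\theta,\quad \Delta_r=(r-r_+)(r-r_-),\quad
\Xi=(r^2+a^2)^2-\Delta_ra^2\sin^2\theta,\nonumber\\
N^2=\rho^2\Delta_r/\Xi,\quad \varpi^2=\Xi\sin^2\theta/\rho^2,\quad
W=a(r^2+a^2-\Delta_r)/\Xi ,
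\end{gather}
with $r_+>r_-$ and $r_+r_-=a^2+Q^2$. The horizon extends through its bifurcation
sphere, and since $H$ does not depend on $v$ we may compute it there. On the slice
$T=0$, the function $w=\sqrt{\Delta_r}$ is a smooth coordinate across this sphere.
The frame with $e_0=N^{-1}(\partial_T+W\partial_\phi)$ and
$e_1=(w/\rho)\partial_r$ is smooth there too. It has no tilt, and
$\partial_w=2\rho\,e_1/(r_+-r_-)$ at $w=0$, so that $\psi=\rho/(r_+-r_-)$.

The spheres of constant $r$ have second fundamental form $(w/\rho)\mathsf S$ along
$2\ell=e_0+e_1$, with orthonormal components
\begin{equation}
\mathsf S_{\theta\theta}=\partial_r\ln\rho,\qquad
\mathsf S_{\phi\phi}=\partial_r\ln\varpi,\qquad
\mathsf S_{\theta\phi}=\frac{\varpi\,\partial_\theta W}{2Nw}.
\end{equation}
Hence $H[\psi]=\mathsf S/2\rho$, evaluated at $r=r_+$. With $r_0^2=r_+^2+a^2$,
\begin{gather}
\mathsf S_{\theta\theta}=\frac{r_+}{\rho^2},\qquad
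\mathsf S_{\theta\phi}=\frac{a^3\sin^2\theta\cos\theta}{r_0^2\rho^2},\nonumber\\
\mathsf S_{\phi\phi}=\frac{2r_+a^2\cos^2\theta}{r_0^2\rho^2}
+\left[\frac{r_+(r_+^2-a^2)}{r_0^2\rho^2}
-\frac{(r_+-r_-)a^2\sin^2\theta}{2r_0^4}\right].
\end{gather}
Since $r_+^2-a^2\ge r_+(r_+-r_-)$ and $\rho\le r_0$, the bracket is at least
$(r_+-r_-)(2r_+^2-a^2)/2r_0^4$, which is positive. Therefore
\begin{equation}
\det\mathsf S>\frac{a^2\cos^2\theta}{r_0^4\rho^4}
\left(2r_+^2r_0^2-a^4\sin^4\theta\right)\ge0 .
\end{equation}
As $\mathsf S_{\theta\theta}>0$, this proves the claim.

\section{$SU(2)$ Chern-Simons boundary theory}

Put $c=-\pi/\gamma k$. By (\ref{F}) and (\ref{Sigma}), the Chern-Simons equations
(\ref{CS}) are
\begin{align}
(1+\gamma^2)\lambda^2\det E&=c+K-\gamma\Omega, \label{I}\\
(1+\gamma^2)\,\omega'\wedge E&=i\xi\epsilon,\qquad
\xi\equiv c\,\zeta+(1-i\gamma)\tau . \label{II}
\end{align}
Where $\det E\ne0$, any real one-form can be written as $\sigma=\re(\bar fE)$, and
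then $\sigma\wedge E=if(\det E)\epsilon$. So (\ref{II}) is equivalent to
$(1+\gamma^2)(\det E)\,\omega'=\re(\bar\xi E)$. Introduce
\begin{equation}
t=\frac1c,\qquad y=c\,\zeta,\qquad P=\frac{c}{2\lambda^2},\qquad
h=1+t(K-\gamma\Omega),
\end{equation}
and $DP\equiv dP-2\omega P=-2P\omega'$. For $h\neq0$ the equations become
\begin{equation}
\re(\bar\xi E)+h\,DP=0,\qquad (1+\gamma^2)\det E-2hP=0, \label{sys}
\end{equation}
where now
\begin{equation}
Z=ty-\eth\psi,\qquad E=H[\psi]+t\,Dy,\qquad \xi=y+(1-i\gamma)\tau .
\label{sub}
\end{equation}
Conversely, a solution $(\psi,y,P)$ of (\ref{sys}) with $\psi>0$, $cP>0$ and
$h\neq0$ defines a tetrad in which (\ref{CS}) holds.

In this form the system is regular at $t=0$. There it is algebraic in $y$ and $P$,
and for any $\psi_0$ with $H_0=H[\psi_0]$ definite it is solved by
\begin{equation}
P_0=\tfrac12(1+\gamma^2)\det H_0,\qquad \xi_0=-H_0^{-1}DP_0 . \label{zero}
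\end{equation}
In the Appendix we continue this solution to $t\ne0$, and we also continue the
Schwarzschild solutions to nearby horizons. This gives our two main results.

(i) {\it Let $\Delta$ be a convex non-expanding horizon. There is a $k_0>0$ such
that, for every $k$ with $-k_0<k<0$, smooth $\psi,\lambda,Z$ exist for which the
bulk Barbero-Immirzi connection and solder form satisfy (\ref{CS}) on all of
$\Delta$. In particular this holds for every sub-extremal Kerr-Newman black hole.
If $\Delta$ is axisymmetric, the frame can be chosen axisymmetric.}

By scaling, $k_0$ is $a_H$ times a number that depends only on $\gamma$ and on the
horizon geometry up to scale. Any given negative integer level is therefore
attained on all sufficiently large convex horizons of a given shape.

(ii) {\it Fix $\beta>0$ with $\beta(1+\gamma^2)\ne1$. On every non-expanding
horizon whose data $(q,\omega,R_{AB})$ are sufficiently close in $C^6$ to those of
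the Schwarzschild horizon of the same area, smooth $\psi,\lambda,Z$ exist for which
(\ref{CS}) holds with the coupling (\ref{kKM}).}

For $\gamma\neq1$ this includes the coupling of \cite{enp}. The excluded value of
$\beta$ is the one at which $k$ diverges.

As an illustration, take the Kerr horizon with $r_0=1$, to first order in the
angular momentum $J=-\frac1{8\pi}\oint\omega_\phi\,\epsilon$. The metric is round,
$m=d\theta+i\sin\theta\,d\phi$ and $\omega=j\sin^2\theta\,d\phi$ with $j=-3J$. Set
$x=c+1=\beta(1+\gamma^2)$ and
\begin{equation}
\psi=2,\qquad Z=ij\left(2+\frac1\beta\right)\sin\theta,\qquad
\lambda=\sqrt\beta\left(1-\frac{\gamma j}{x}\cos\theta\right).
\end{equation}
Then $\Omega=2j\cos\theta$, $E=(1+ij\beta^{-1}\cos\theta)\,m$ and
$\zeta=\tau=ij\beta^{-1}\sin\theta$. Up to $O(j^2)$, both sides of (\ref{I}) equal
$x-2\gamma j\cos\theta$, and both sides of (\ref{II}) equal
$ij\beta^{-1}(\gamma+ix)\sin\theta\,\epsilon$. Here $\eta=\omega/\beta$: the tilt
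is proportional to the rotation one-form.

The tetrads used so far are infinitely boosted at $\Delta$, like those of
\cite{km}. In canonical treatments \cite{enp,pp,rok}, one works instead with
regular tetrads and imposes (\ref{CS}) on a cross-section. The same equations
govern this case.

(iii) {\it Suppose a cross-section $S_0$ of $\Delta$ has a definite ingoing null
second fundamental form $\chib_0$. For every sufficiently small negative $k$, there
are a cross-section near $S_0$ and a tetrad, smooth across $\Delta$, such that
(\ref{CS}) holds on that cross-section. Every sub-extremal Kerr-Newman future
horizon has such an $S_0$.}

To see this, let $S_0$ be $v=0$, with $e_2,e_3$ tangent to it, and transport the
tetrad parallel along $\ell$. Equations (\ref{cartan}) and the corresponding
equation for $\chib$ give $\mathcal L_\ell e^+\he\omega$ and
$\mathcal L_\ell\chib\he-\frac12\cT^{\sf T}$, where ${\sf T}$ denotes the
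transpose. On the cross-section $v=-2\psi$ we thus have
\begin{equation}
e^-=0,\qquad \chi=0,\qquad e^+=-2(d+\omega)\psi,\qquad
\chib=\chib_0+\psi\,\cT^{\sf T}.
\end{equation}
Apply in turn a null rotation about $\ell$ with parameter $Z$, the boost
$\Lambda=1/\lambda$, and the rotation $(e^1,e^3)\to(-e^1,-e^3)$. The result is
(\ref{limit}) for the data $(q,-\omega,R_{AB})$ and the opposite orientation,
except that $E$ contains the extra term $\chib_0$. This adds only fixed smooth
terms to $E$ and $\xi$, and the sign of $\psi$ no longer matters. The proof of (i)
then applies with $\psi_0=0$ and $H_0=\chib_0$.

For Kerr-Newman, measure $v$ from the bifurcation sphere, on which $\chib=0$. The
cross-section $v=2\rho$ then has second fundamental form $-H[\rho]$, computed with
$-\omega$ in place of $\omega$. The reflection $\phi\to-\phi$ reverses $\omega$, so
this form is negative definite by Section III. This completes the proof of (iii).

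Next we turn to the $U(1)$ form of the equations. By (\ref{Sigma}), the source
points along the internal unit vector $u$ given by
\begin{equation}
(u^1,\,u^2+iu^3)=\kappa\,(1,\,-\lambda\zeta),\qquad
\kappa=\left(1+\frac{t|y|^2}{2P}\right)^{-1/2}.
\end{equation}
Since $u^1>0$, a smooth $SU(2)$ rotation takes $u$ to $(1,0,0)$ everywhere. In this
gauge
\begin{equation}
F^{(1)}\he\frac c\kappa\,\epsilon,\qquad F^{(2)}\he F^{(3)}\he0,\qquad
\Sigma^{(2)}\he\Sigma^{(3)}\he0 . \label{U1}
\end{equation}
These are the gauge fixed equations of \cite{km}, with a residual $U(1)$ invariance
and the constraints on the solder forms stressed in \cite{bkm}. In case (i),
$\kappa=1+O(t)$, so the flux differs from the area by a relative amount of order
$|k|/a_H$.

One may instead ask for the source to be exactly $u^i\epsilon/2\gamma$, so that
$F^{(1)}\he c\,\epsilon$ in (\ref{U1}). This replaces $h$ by
$\kappa+t(K-\gamma\Omega)$ and $\xi$ by $\kappa y+(1-i\gamma)\tau$. The starting
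solutions and the linearizations used in the Appendix are unchanged, so (i)--(iii)
hold for this source too.

Finally, we show that two features of result (i) cannot be removed within
axisymmetric frames.

(a) {\it An axisymmetric solution with finite $k$ and no tilt has $J=0$.} Write
$m=ds+i\varrho(s)\,d\phi$, so that $A^{(1)}_\phi=\varrho'+\gamma\omega_\phi$. For a
$\phi$-independent connection,
$A^{(i)}_\phi\,\iota_{\partial_\phi}F^{(i)}=-\frac12d|A_\phi|^2$. With no tilt,
$F^{(i)}=(c\,\epsilon,0,0)$, and so
\begin{equation}
\tfrac12\,d|A_\phi|^2=c\,(\varrho'+\gamma\omega_\phi)\,\varrho\,ds .
\end{equation}
At both poles $\varrho=0$ and $|A_\phi|=1$. Integration gives
$c\gamma\oint\omega_\phi\,\epsilon=0$, that is, $J=0$. This is akin to the
obstruction which rotation presents to diffeomorphism invariance in
\cite{pp,fppr}. It shows that axisymmetric boosts alone cannot give (\ref{CS}) on
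the Kerr horizon.

(b) {\it An axisymmetric solution has $c\ge\gamma\Omega-K$ at both poles.} At a
pole $E$ commutes with rotations of the tangent plane. It is thus multiplication by
a complex number, so $\det E\ge0$, and the claim follows from (\ref{I}). For Kerr,
$\Omega$ takes opposite values at the two poles, where
$K=(r_+^2-3a^2)/r_0^4$ \cite{smarr}. For $a>\sqrt3M/2$ this is negative. The
coupling must then be negative, with $|k|\le\pi/\gamma|K|$ evaluated at the poles.

\section{Concluding remarks}

Spherical symmetry is not needed for the bulk Barbero-Immirzi connection to obey
the $SU(2)$ Chern-Simons equations with a constant coupling. On a convex horizon,
both rotation and distortion can be absorbed into the choice of frame, and no
singular sources appear at the poles. The frame dependence of $k$ found in
\cite{km} thus has a general counterpart: a whole interval of couplings is
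available, and the equations serve as a partial gauge fixing of the local Lorentz
invariance.

There is no conflict with the computation of \cite{rok}, which uses a frame
orthogonal to the horizon spheres. Ours is tilted, as (a) requires, and so it is not
the time gauge of a spatial slice through these spheres. The tilt rapidity in (i) is
of order $(|k|/a_H)^{1/2}$.

The results are classical and concern the horizon field equations. We have not
derived the boundary symplectic structure in these frames, and we make no claim
about the entropy. For that purpose one would have to account for the dependence of
the frame on the horizon geometry. The threshold $k_0$ is not explicit, and (b)
gives only an upper bound for it, in axisymmetric frames. The extremal Kerr-Newman
horizons are not covered.

\appendix*

\section{Existence of the frames}

Fix $0<\alpha<1$. On $S^2$, let $\mathcal X$ be the Banach space of triples
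$U=(\psi,y,P)$ in $C^{3,\alpha}\times C^{2,\alpha}\times C^{2,\alpha}$. Let
$\mathcal Y$ be the Banach space of pairs $(\sigma,f)$ of a real one-form and a real
function with
\begin{equation}
\sigma\in C^{1,\alpha},\qquad d\sigma\in C^{1,\alpha},\qquad f\in C^{1,\alpha}.
\end{equation}
The extra regularity asked of $d\sigma$ is what prevents a loss of derivatives. The
device is similar in spirit to G\"unther's treatment of isometric embeddings
\cite{gun}.

Let $\cF_t(U)$ be the pair of left-hand sides in (\ref{sys}). By (\ref{tau}) and
(\ref{sub}), $Z,\tau,\xi\in C^{2,\alpha}$ and $E\in C^{1,\alpha}$. Moreover,
\begin{align}
d\re(\bar\xi E)&=\re\left(\overline{D\xi}\wedge E-i\bar\xi\tau\epsilon\right)
+2\omega\wedge\re(\bar\xi E),\nonumber\\
d(h\,DP)&=dh\wedge DP-2h\,d(P\omega), \label{curl}
\end{align}
and both are in $C^{1,\alpha}$. So $\cF_t$ maps $\mathcal X$ into $\mathcal Y$.
Being a polynomial with bounded multilinear terms, it is smooth in $(t,U)$.

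We shall use the Hodge decomposition
\begin{equation}
\sigma=dg+\sigma',\qquad \dv\sigma'=0,\qquad \oint g\,\epsilon=0 . \label{hodge}
\end{equation}
Here $\sigma'$ is the rotated gradient of the solution of a Poisson equation with
source $*d\sigma\in C^{1,\alpha}$. Hence $\sigma'\in C^{2,\alpha}$, and then also
$g\in C^{2,\alpha}$. Both depend boundedly on $\sigma$.

We shall also use Schauder regularity for mixed-order systems \cite{dn}, in the
following form. Consider a linear system which is of second order in some unknowns
and first order in the others, and is elliptic with these weights. If its
coefficients and right-hand side are $C^{r,\alpha}$, then any
$C^{2,\alpha}\times C^{1,\alpha}$ solution is
$C^{r+2,\alpha}\times C^{r+1,\alpha}$.

\medskip
(i) {\it Convex horizons.} Let $U_0$ be the smooth solution (\ref{zero}) at $t=0$.
The variation $\delta\xi$ equals $\delta y$ plus a first-order operator acting on
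$\delta\psi$, so we may use it in place of $\delta y$. The linearized equations at
$U_0$ are
\begin{align}
H_0\,\delta\xi+H[\delta\psi]\,\xi_0+D\delta P&=\sigma, \label{L1}\\
(1+\gamma^2)\,C^{AB}H_{AB}[\delta\psi]-2\,\delta P&=f, \label{L2}
\end{align}
where $C$ is the cofactor matrix of $H_0$, which is definite. The second
derivatives of $\delta\psi$ in (\ref{L1}) form a gradient:
\begin{equation}
H[\delta\psi]\,\xi_0=-d(\xi_0\cdot\nabla\delta\psi)+B[\delta\psi],
\end{equation}
with $B$ a first-order operator with smooth coefficients. For a function $p$ still
to be chosen, set
\begin{align}
\delta P&=\xi_0\cdot\nabla\delta\psi+g+p,\nonumber\\
H_0\,\delta\xi&=\sigma'-dp-B[\delta\psi]+2\omega\,\delta P . \label{inv}
\end{align}
This solves (\ref{L1}) identically, and turns (\ref{L2}) into
\begin{equation}
L\,\delta\psi\equiv(1+\gamma^2)\,C^{AB}H_{AB}[\delta\psi]
-2\,\xi_0\cdot\nabla\delta\psi=f+2g+2p . \label{Lpsi}
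\end{equation}

The operator $L$ is elliptic, so the kernel of its adjoint $L^*$ is a finite
dimensional space of smooth functions. Take $-2p$ to be the orthogonal projection of
$f+2g$ on this space. By the Fredholm alternative, (\ref{Lpsi}) then has a unique
solution $\delta\psi\in C^{3,\alpha}$ orthogonal to $\ker L$. By (\ref{inv}),
$\delta P$ and $\delta\xi$ are in $C^{2,\alpha}$. We have thus constructed a bounded
right inverse $\mathcal G:\mathcal Y\to\mathcal X$ of the linearization.

The map $(t,Y)\mapsto\cF_t(U_0+\mathcal GY)$ vanishes at $(0,0)$, where its
derivative in $Y$ is the identity. The implicit function theorem gives, for all
small $t$, a locally unique zero $Y_t=O(t)$. For small $t>0$, the solution
$U_t=U_0+\mathcal GY_t$ has $P>0$ and $h>0$, and $\psi>0$ if $\psi_0>0$. It
therefore defines a frame with $k=-\pi t/\gamma$.

For an axisymmetric horizon, we average $\psi_0$ over rotations, which keeps $H_0$
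positive. Then $\cF_t$ and $\mathcal G$ commute with rotations, and by uniqueness
$U_t$ is axisymmetric.

It remains to prove that $U_t$ is smooth. Since $U_t-U_0$ lies in the range of
$\mathcal G$, its components satisfy, by (\ref{inv}),
\begin{equation}
\dv\left(H_0\,\delta\xi+B[\delta\psi]-2\omega\,\delta P\right)=-\nabla^2p
\label{gauge}
\end{equation}
with $p$ smooth. Consider (\ref{gauge}) together with the second equation of
(\ref{sys}) and the exterior derivative of the first, as given by (\ref{curl}).
Eliminate $dP$ from them using the first equation of (\ref{sys}). We obtain three
equations for $(\psi,y)$, of second order in $\psi$ and first order in $y$, in which
$P$ appears undifferentiated.

At $t=0$ their principal symbol is block triangular. The diagonal blocks are the
symbol of $C^{AB}\partial_A\partial_B\,\delta\psi$ and that of the curl and
divergence of $H_0\delta\xi$. So the system is elliptic, and it remains so at $U_t$
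for small $t$. Suppose $\psi\in C^{r+2,\alpha}$ and $y,P\in C^{r+1,\alpha}$ with
$r\ge1$. Differentiating the system once gives a linear elliptic system for the
first derivatives of $\psi$ and $y$, with $C^{r,\alpha}$ coefficients and right-hand
side. Hence $\psi$ and $y$ gain one derivative, and then so does $P$, by
(\ref{sys}). By induction $U_t$ is smooth.

\medskip
(ii) {\it Horizons near Schwarzschild.} Set $r_0=1$ and
$x=c+1=\beta(1+\gamma^2)$, so that $x>0$ and $x\ne1$. Now $t$ is fixed, and the
parameters are the horizon data, on which $\cF_t$ and its derivative depend
continuously in the $C^6$ norm. The Schwarzschild solution is $\psi=2$, $y=0$,
$2hP=1+\gamma^2$. It has $E=m$, $\xi=0$ and $\lambda^2=\beta$.

Since $\cT=m/2$, we have $\tau_1[\psi]=-\frac12\eth\psi$, and so
\begin{equation}
\delta\xi=\mu\,\delta Z+\nu\,\eth\delta\psi,\qquad \mu=x-i\gamma,\qquad
\nu=\mu-\tfrac32(1-i\gamma).
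\end{equation}
Identifying vectors with one-forms, the linearized equations are
\begin{equation}
\delta\xi+h\,d\delta P=\sigma,\qquad
(1+\gamma^2)(\delta\psi+\dv\delta Z)-2h\,\delta P=f .
\end{equation}
The first is solved by $h\,\delta P=g+p$ and $\delta\xi=\sigma'-dp$. For a complex
constant $\mu$, $\dv(\eth p/\mu)=\re(1/\mu)\nabla^2p$. The second equation therefore
becomes
\begin{equation}
(1+\gamma^2)\left(1-\re\frac\nu\mu\,\nabla^2\right)\delta\psi
-\left((1+\gamma^2)\frac{x}{|\mu|^2}\nabla^2+2\right)p=\tilde f, \label{two}
\end{equation}
where $\tilde f=f+2g-(1+\gamma^2)\dv(\sigma'/\mu)\in C^{1,\alpha}$.

The operator acting on $p$ is elliptic, and its kernel is at most one space of
spherical harmonics. We claim that the operator acting on $\delta\psi$ does not
vanish there. If both vanished for $\nabla^2=-\mathsf l$, where $\mathsf l=l(l+1)$,
we would have
\begin{equation}
(1+\gamma^2)\,\mathsf l\,x=2(x^2+\gamma^2),\qquad
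2(\mathsf l+1)(x^2+\gamma^2)=3\,\mathsf l\,(x+\gamma^2).
\end{equation}
The first relation excludes $l=0$. Together they give
\begin{equation}
x=\frac{3\gamma^2}{\mathsf l-2+(\mathsf l+1)\gamma^2}\,.
\end{equation}
For $l=1$ this is the excluded value $x=1$. In general, substitution in the first
relation gives
\begin{equation}
\left[\mathsf l-2+(\mathsf l+1)\gamma^2\right]
\left[\mathsf l+4+(\mathsf l-2)\gamma^2\right]=18\gamma^2 .
\end{equation}
For $l\ge2$ the left-hand side exceeds $70\gamma^2$, so this is impossible and the
claim follows.

We may thus solve (\ref{two}) with $\delta\psi$ in the exceptional space of
harmonics, if there is one, and $p\in C^{3,\alpha}$ orthogonal to it. This defines a
bounded right inverse. The implicit function theorem, applied as before, gives a
solution for all nearby data, and the conditions $\psi>0$, $cP>0$ and $h\ne0$
persist.

By construction $\psi$ is smooth. After eliminating $dP$, the second equation of
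(\ref{sys}) and the exterior derivative of the first form a first-order system for
$y$. At the Schwarzschild solution, its symbol is that of the curl of $\delta\xi$
and the divergence of $\delta\xi/\mu$. This is elliptic because $\re(1/\mu)>0$. The
system is then elliptic at nearby solutions too, and the induction used in (i) shows
that $y$ and $P$ are smooth.

\end{document}
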